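\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kkcl}{\textsc{$k\times k$ Clique}}
\newcommand{\avoid}{\textsc{Triple Avoidance}}
\newcommand{\rect}{\textsc{Rectangle Hitting}}
\newcommand{\clstr}{\textsc{Closest String}}
\newcommand{\dist}{\textsc{Distortion}}
\newcommand{\cperm}{\textsc{Constrained Permutation}}
\newcommand{\disj}{\textsc{Disjoint Paths}}
\newcommand{\chnum}{\textsc{Chromatic Number}}
\newcommand{\problem}[4]{\begin{center}\fbox{\parbox{0.9\linewidth}{#1\par
\noindent\begin{tabularx}{\linewidth}{rX}
Input: & #2\\ Parameter: & #3\\ Question: & #4
\end{tabularx}}}\end{center}}

\title{Short Proofs of Four Slightly Superexponential Lower Bounds}
\author{Claude}
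\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Marx, and Saurabh proved that, under the Exponential Time Hypothesis (ETH), none of the following problems can be solved in time $2^{o(p\log p)}$ times a polynomial:
\begin{itemize}
\item \clstr, where $p$ is the radius, or the larger of the radius and the alphabet size;
\item \dist, where $p$ is the distortion of an embedding into the integers;
\item \disj, where $p$ is the treewidth, or even the pathwidth;
\item \chnum, where $p$ is the treewidth, or even the size of a vertex cover.
\end{itemize}
We give a short, self-contained proof of all four bounds. Each is obtained from one problem, which asks for a permutation that meets given rectangles in a square table. The proof needs no sparsification, no random coloring, no hash families, and no detour through directed graphs. The reductions also apply to \kkcl, so they remain meaningful after the recently announced refutations of the ETH.
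\end{abstract}

\section{Introduction}

A parameterized algorithm that tries all orderings, matchings, or partitions of $p$ objects pays a factor of $2^{O(p\log p)}$ in its running time. Sometimes a new idea brings this factor down to $2^{O(p)}$. Lokshtanov, Marx, and Saurabh~\cite{LMS} gave evidence that no such idea exists for \clstr, \dist, \disj, and \chnum, by matching the algorithms of \cite{GNR,MaSun,Fellows,Scheffler,JS} with conditional lower bounds. The purpose of this paper is to give a simpler proof of their result.

Their assumption was the ETH~\cite{IPZ}, which rules out $2^{o(n)}$ time for 3SAT with $n$ variables. In October 2026, OpenAI and Anthropic announced algorithms that refute it; see the accounts in \cite{MIT,Molter}. The reductions of \cite{LMS} are still informative, because they pass through \kkcl: given a graph on $[k]\times[k]$, find a clique with one vertex in each row. Szeider~\cite{Szeider} has proposed the \emph{\kkcl\ Hypothesis}, that this problem has no $2^{o(k\log k)}$ time algorithm. We therefore prove an unconditional implication that covers both assumptions. Throughout, $N$ is the input length, $[k]=\{1,\dots,k\}$, and logarithms have base~2.

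\begin{theorem}\label{th:main}
Suppose that at least one of the following exists:
\begin{itemize}
\item a $2^{o(d\log d)}N^{O(1)}$ or $2^{o(d\log|\Sigma|)}N^{O(1)}$ time algorithm for \clstr\ with radius $d$ over an alphabet $\Sigma$;
\item a $2^{o(d\log d)}N^{O(1)}$ time algorithm for \dist\ with distortion $d$;
\item a $2^{o(w\log w)}N^{O(1)}$ time algorithm for \disj\ on undirected graphs given with a path decomposition of width $w$;
\item a $2^{o(w\log w)}N^{O(1)}$ time algorithm for \chnum\ on graphs given with a vertex cover of size $w$.
\end{itemize}
Then 3SAT with $n$ variables can be solved in time $2^{o(n)}$, and \kkcl\ can be solved in time $2^{o(k\log k)}$.
\end{theorem}

The bounds for treewidth follow. A path decomposition is a tree decomposition, and a vertex cover $C$ yields a path decomposition with bags $C\cup\{v\}$.

The proof in \cite{LMS} begins with the Sparsification Lemma and goes through \textsc{3-Coloring}, \kkcl, and a permutation version of the latter. That last step uses a random coloring, derandomized by perfect hash families. The proof then branches, and visits a bipartite independent set problem, a hitting set problem, an ordering problem, and a directed path problem on the way to the four targets. We replace the common part by two short lemmas (Section~\ref{sec:basic}), which lead to a problem that we call \rect. The four reductions from it change as follows.
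\begin{itemize}
\item For \clstr\ and \chnum, each rectangle becomes a single string or a single vertex.
\item For \dist, we keep the ordering problem of \cite{LMS} as an intermediate step. A parity observation replaces the three interlocking copies and the auxiliary bipartite graph used there. In the final graph we fill every position of the line, so that counting neighbors determines the layout. Anchoring cliques, pushing embeddings, and an induction along the line are no longer needed.
\item For \disj, we build an undirected graph directly. A count forces the paths that carry the permutation to have exactly three inner vertices. This removes both the induction that confines paths to their gadgets and the passage from directed to undirected graphs.
\end{itemize}

Several ingredients come from earlier work. From \cite{LMS} we take the grouping of variables, the use of several copies of a row, the encoding of sets as strings of length $k$ with radius $k-1$, the two cliques for coloring, and the plan of carrying one permutation through layers that each check one constraint. Turning a function into a permutation by guessing how often each value occurs is due to Cygan, Pachocki, and Soca{\l}a~\cite{CPS}. They used it for \textsc{Subgraph Isomorphism}, and they pointed out that it could simplify the permutation step of \cite{LMS}. Gadgets that occupy all but one vertex of a set appear in the \textsc{Cycle Packing} lower bound of Cygan et al.~\cite{CutCount}. Our contribution is the common source problem and the simplified constructions and arguments listed above.

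Two recent papers are close to ours. Byun and Matsubayashi~\cite{BM} adapt the constructions of \cite{LMS} to determine the base of the exponent for directed \disj\ under the Strong ETH. Molter~\cite{Molter} obtains the bounds for \dist\ and \disj, with an effective little-$o$, from $\mathrm{FPT}\ne\mathrm{W}[1]$. Both papers use the coloring step of \cite{LMS} to reach a permutation hitting problem. We do not reprove these refinements, and we have not compared our gadgets with Molter's in detail. No result from the literature is used in the proofs below.

\section{Basic problems}\label{sec:basic}

We call the elements of $[k]\times[k]$ \emph{cells}. A map $\rho:[k]\to[k]$ \emph{selects} the cells $(i,\rho(i))$.

\subsection{\avoid}

Our first problem only serves to put 3SAT and \kkcl\ into a common form.

\problem{\avoid}{A set $F$ of ordered triples of cells of $[k]\times[k]$.}{$k$}{Is there a map $\rho:[k]\to[k]$ that \emph{avoids} $F$, that is, selects all three cells of no triple in $F$?}

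\begin{lemma}\label{lem:avoid}
\kkcl\ reduces in polynomial time to \avoid\ with the same $k$. Also, 3SAT with $n$ variables reduces in polynomial time to \avoid\ with $k\log k=O(n)$.
\end{lemma}

\begin{proof}
For \kkcl, let $F$ contain $(x,y,y)$ whenever $x$ and $y$ are nonadjacent vertices in different rows.

For 3SAT, let $\ell$ be the least positive integer with $\ell 2^\ell\ge n$, and let $k=2^\ell$. Then $k\log k\le 4n$. After adding unused variables, split the variables into $k$ groups of size $\ell$. Read the cell $(i,a)$ as the $a$-th truth assignment to group $i$, so that maps $\rho$ correspond to assignments to all variables. Put a triple into $F$ if, for some clause, each literal is made false by one of the three cells. A clause meets at most three groups, so $\rho$ avoids $F$ exactly when its assignment falsifies no clause.
\end{proof}

\subsection{\rect}

A \emph{test} is a pair $(I,J)$ of subsets of $[k]$. A permutation $\pi$ of $[k]$ \emph{passes} the test if $\pi(I)\cap J\ne\emptyset$, that is, if it selects a cell of the rectangle $I\times J$.

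\problem{\rect}{An integer $k$ and tests $(I_1,J_1),\dots,(I_m,J_m)$.}{$k$}{Does some permutation of $[k]$ pass all the tests?}

An instance is \emph{blocked} if it comes with a partition of $[k]$ into \emph{blocks} such that
\begin{itemize}
\item[(B1)] each $I_t$ has at most one element in each block, and
\item[(B2)] $(\{i\},B)$ is one of the tests, for every block $B$ and every $i\in B$.
\end{itemize}
A permutation passes the tests in (B2) exactly when it maps each block onto itself.

The idea of the next lemma is that every map is a permutation followed by a nondecreasing map, and that there are few nondecreasing maps.

\begin{lemma}\label{lem:sort}
From an instance of \avoid\ with parameter $k$, we can construct in time $2^{O(k)}$ at most $4^k$ blocked instances of \rect, each with parameter $3k$ and $k^{O(1)}$ tests, such that the given instance has a solution if and only if one of the new instances does.
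\end{lemma}

\begin{proof}
First add to $F$ all triples $((i,a_1),(i,a_2),(i,a_3))$ in which $a_1,a_2,a_3$ are not all equal. No map selects all three cells of such a triple, so the answer is unchanged.

We build one instance for each of the $\binom{2k-1}{k}\le4^k$ sequences $u_1\le\dots\le u_k$ of elements of $[k]$. Identify $[3k]$ with $[3]\times[k]$, and take the sets $\{h\}\times[k]$ as blocks. The tests are those in (B2) and, for each triple $((i_1,a_1),(i_2,a_2),(i_3,a_3))\in F$, the test
\[
I=\{(1,i_1),(2,i_2),(3,i_3)\},\qquad J=\{(h,j)\mid u_j\ne a_h\}.
\]
The permutations passing (B2) are those of the form $\pi(h,i)=(h,\pi_h(i))$, where $\pi_1,\pi_2,\pi_3$ are permutations of $[k]$. Write $\rho_h(i)=u_{\pi_h(i)}$. Such a $\pi$ passes the displayed test exactly when $\rho_h(i_h)\ne a_h$ for some $h$.

If $\pi$ passes all tests, then the added triples force $\rho_1=\rho_2=\rho_3$, and this map avoids $F$. Conversely, let $\rho$ avoid $F$, and sort $\rho(1),\dots,\rho(k)$ to obtain $u$. There is a permutation $\sigma$ with $\rho(i)=u_{\sigma(i)}$ for all $i$, and $\pi_1=\pi_2=\pi_3=\sigma$ solves the instance built from $u$.
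\end{proof}

A \emph{linear reduction} to a parameterized problem $P$ turns a blocked instance of \rect, in time $2^{O(k)}m^{O(1)}$, into an equivalent instance of $P$ with parameter $O(k)$.

\begin{corollary}\label{cor:transfer}
Suppose that there is a linear reduction to $P$, and that the instances it produces can be solved in time $2^{o(p\log p)}N^{O(1)}$, where $p$ is the parameter. Then the conclusion of Theorem~\ref{th:main} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sort}, we can solve \avoid\ by solving at most $4^k$ instances of $P$, each of length $2^{O(k)}$ and with parameter $O(k)$. The total time is $2^{O(k)}\cdot2^{o(k\log k)}=2^{o(k\log k)}$. Now apply Lemma~\ref{lem:avoid}.
\end{proof}

Thus Theorem~\ref{th:main} follows from the four linear reductions in Theorems~\ref{th:cs}, \ref{th:dist}, \ref{th:dp}, and~\ref{th:col}. Only the first of them uses the blocks.

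\section{Closest String}

\problem{\clstr}{Strings of a common length over an alphabet $\Sigma$, and an integer $d$.}{$d$}{Is there a \emph{center}, that is, a string of that length which differs from each input string in at most $d$ positions?}

\begin{theorem}\label{th:cs}
There is a linear reduction to \clstr\ with $d=k-1$ and $|\Sigma|=k+1$.
\end{theorem}

\begin{proof}
We use strings of length $k$ over $\{0,1,\dots,k\}$. Since $d=k-1$, a center is a string that agrees somewhere with each input string. The input consists of the constant strings $ii\cdots i$ for $i\in[k]$, and one string for each test $(I,J)$. At a position $j\in J$, this string has the element of $I$ that lies in the block of $j$, if there is one; it is unique by (B1). At all other positions it has $0$.

A string agrees with all the constant strings exactly when it contains each of $1,\dots,k$. These are the strings $s_\pi$ that have $i$ at position $\pi(i)$, for a permutation $\pi$. Now $s_\pi$ agrees with the string of $(I,J)$ exactly when, for some $i\in I$, the position $\pi(i)$ lies both in $J$ and in the block of $i$. So if $s_\pi$ is a center, then $\pi$ passes every test. Conversely, a permutation $\pi$ that passes every test preserves the blocks by (B2), and hence $s_\pi$ is a center.
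\end{proof}

On these instances $d\log|\Sigma|=\Theta(d\log d)$, so Corollary~\ref{cor:transfer} covers both running times in the first item of Theorem~\ref{th:main}.

\section{Distortion}

Let $D(u,v)$ denote the distance between two vertices of a connected graph.

\problem{\dist}{A connected graph $G$ and an integer $d$.}{$d$}{Is there a map $g:V(G)\to\mathbb{Z}$ with $D(u,v)\le|g(u)-g(v)|\le d\cdot D(u,v)$ for all vertices $u,v$?}

We go through the following problem from \cite{LMS}. An ordering \emph{hits} a set if some two elements of the set are consecutive in it.

\problem{\cperm}{A set $W$ and a list of subsets of $W$.}{$|W|$}{Is there an ordering of $W$ that hits every set in the list?}

Both steps use the same fact:
\begin{itemize}
\item[$(*)$] Among the positions $1,\dots,2q-1$, the odd ones form the only set of $q$ positions of which no two are consecutive.
\end{itemize}

\begin{lemma}\label{lem:cperm}
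There is a linear reduction to \cperm\ with $|W|=4k-1$.
\end{lemma}

\begin{proof}
Let $W$ consist of elements $r_i,c_i,\bar c_i$ for $i\in[k]$ and spacers $x_1,\dots,x_{k-1}$. Let $A=\{r_1,\dots,r_k,\bar c_1,\dots,\bar c_k\}$. The list contains
\begin{enumerate}
\item every subset of $W$ of size $2k$, except $A$;
\item the sets $\{c_i,\bar c_i\}$ and $\{r_i,c_1,\dots,c_k\}$, for each $i\in[k]$;
\item the set $\{r_i\mid i\in I\}\cup\{c_j\mid j\in J\}$, for each test $(I,J)$.
\end{enumerate}
If $\pi$ passes all tests, take the ordering
\[
r_1,c_{\pi(1)},\bar c_{\pi(1)},x_1,\ r_2,c_{\pi(2)},\bar c_{\pi(2)},x_2,\ \dots,\ r_k,c_{\pi(k)},\bar c_{\pi(k)}.
\]
Its odd positions hold $A$, so it hits the sets of type 1 by $(*)$. The pairs $c_j,\bar c_j$ and $r_i,c_{\pi(i)}$ hit the other sets.

Conversely, suppose that an ordering hits every set. The $2k$ elements in odd positions form a set that is not hit, so this set is $A$. Hence no two $r$'s are consecutive, and no two $c$'s are. By the sets of type 2, each $r_i$ is next to some $c_{\pi(i)}$. Each $c_j$ is next to $\bar c_j$, and therefore next to at most one $r_i$. It follows that $\pi$ is a permutation, and that $r_i$ is next to $c_j$ only when $j=\pi(i)$. The sets of type 3 now say that $\pi$ passes every test.
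\end{proof}

\begin{theorem}\label{th:dist}
There is a linear reduction to \dist\ with $d=8k-2$.
\end{theorem}

\begin{proof}
Let $W$ and $S_1,\dots,S_m$ be the instance from Lemma~\ref{lem:cperm}; here $m$ counts its sets. Every ordering hits $W$, so we may pad the list and assume that $S_1=S_m=W$ and $m\ge3$. Put $q=|W|$ and $d=2q$. The graph $G$ consists of a path $v_0v_1\cdots v_m$ and \emph{layers} $L_1,\dots,L_m$ of $d-1$ vertices each.
\begin{itemize}
\item Layer $L_t$ has a \emph{copy} $w^t$ of each $w\in W$, and $q-1$ \emph{fillers}. One filler, the \emph{tester}, is adjacent to the copies $w^t$ with $w\in S_t$. The other fillers are adjacent to all copies in $L_t$.
\item Every vertex of $L_t$ is adjacent to $v_{t-1}$ and $v_t$.
\item For $t<m$ and $w\in W$, the copy $w^t$ is adjacent to $w^{t+1}$.
\end{itemize}

Suppose that an ordering of $W$ hits every $S_t$. List the copies of each layer in this order and put one filler into each of the $q-1$ gaps, with the tester between two of its neighbors. Map the sequence $v_0,L_1,v_1,\dots,L_m,v_m$ to consecutive integers. Consecutive vertices are adjacent, which gives $D(u,v)\le|g(u)-g(v)|$. The ends of every edge are at most $d$ apart, which gives $|g(u)-g(v)|\le d\cdot D(u,v)$.

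Conversely, let $g$ be an embedding as required; in particular, $g$ is injective. For $1\le t\le m-1$, the closed neighborhood $N[v_t]=\{v_{t-1},v_t,v_{t+1}\}\cup L_t\cup L_{t+1}$ has $2d+1$ vertices. It therefore fills the integer interval of radius $d$ around $g(v_t)$. For $2\le t\le m-1$, the set $N[v_{t-1}]\cap N[v_t]=\{v_{t-1},v_t\}\cup L_t$ has $d+1$ vertices, so the two corresponding intervals share exactly $d+1$ integers. This means that their centers are exactly $d$ apart and that $L_t$ fills the positions between the centers. By injectivity, the vertices $v_1,\dots,v_{m-1}$ advance in one direction. After a reflection and a shift, we have $g(v_t)=td$ for these vertices.

From now on consider the layers $L_2,\dots,L_{m-1}$. Vertices at consecutive integers must be adjacent, and the $q$ copies in $L_t$ are pairwise nonadjacent. By $(*)$, they occupy the odd positions between $(t-1)d$ and $td$. For two successive layers, the edges between copies give
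\[
g(w^{t+1})\le g(w^t)+d\qquad\text{for all }w\in W.
\]
The two sides have the same sum over $w$, so equality holds for every $w$. Thus all these layers order $W$ in the same way. Finally, the tester of $L_t$ lies between two consecutive copies and is adjacent to both, so this ordering hits $S_t$.
\end{proof}

\section{Disjoint Paths}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags, such that each vertex lies in a nonempty interval of the bags and each edge lies inside some bag. Its \emph{width} is the largest bag size minus one.

\problem{\disj}{A graph with a path decomposition of width $w$, and pairs of terminal vertices, called \emph{demands}.}{$w$}{Can the two terminals of every demand be joined by a path, with all these paths vertex disjoint?}

\begin{theorem}\label{th:dp}
There is a linear reduction to \disj\ with $w\le8k+1$.
\end{theorem}

\begin{proof}
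We may assume that $m\ge2$. We build one layer for each test, and read the layer index $t\in[m]$ cyclically. For all $t$ and all $i,j\in[k]$, create a path $x^t_{ij}\,z^t_{ij}\,y^t_{ij}$. For all $t$ and $j$, create a vertex $b^t_j$ adjacent to $y^t_{ij}$ and $x^{t+1}_{ij}$ for every $i$. Let
\[
X^t_i=\{x^t_{ij}\mid j\in[k]\},\qquad
Y^t_i=\{y^t_{ij}\mid j\in[k]\},\qquad
Z^t=\{z^t_{ij}\mid i\in I_t,\ j\in J_t\}.
\]
A \emph{demand between} two sets consists of two new terminals, which have these sets as their respective neighborhoods. We add
\begin{itemize}
\item $k-1$ \emph{row demands} between $X^t_i$ and $Y^t_i$, for all $t$ and $i$;
\item one \emph{link demand} between $Y^t_i$ and $X^{t+1}_i$, for all $t$ and $i$;
\item one \emph{test demand} between $Z^t$ and $Z^t$, for all $t$.
\end{itemize}

The path decomposition has one bag for each pair $(t,i)$, in lexicographic order. This bag contains the vertices $x^t_{ij},z^t_{ij},y^t_{ij},b^{t-1}_j,b^t_j,b^m_j$ for all $j$, the $2k$ row and link terminals adjacent to $X^t_i$ or $Y^t_i$, and the two terminals of test $t$. So each bag has at most $8k+2$ vertices.

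Suppose that $\pi$ passes all tests. Route the row demands of $(t,i)$ through the paths $x^t_{ij}z^t_{ij}y^t_{ij}$ with $j\ne\pi(i)$. Route the link demand of $(t,i)$ through $y^t_{ij}b^t_jx^{t+1}_{ij}$ with $j=\pi(i)$. These paths are disjoint because $\pi$ is injective. They leave every vertex $z^t_{i\pi(i)}$ free. One of these lies in $Z^t$, and it serves the test demand of layer $t$.

Conversely, consider any solution. Each set $X^t_i$ or $Y^t_i$ has $k$ vertices, and it is the whole neighborhood of $k$ terminals from different demands. Hence every $x$- or $y$-vertex is next to an end of the path containing it. No terminal is an inner vertex of a path, and the $z$- and $b$-vertices form an independent set. It follows that the path of a row or link demand has exactly three inner vertices: an $x$-vertex, a $y$-vertex, and between them a common neighbor of type $z$ or $b$. Since $m\ge2$, these three vertices are
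\[
x^t_{ij}\,z^t_{ij}\,y^t_{ij}\ \text{ for a row demand of }(t,i),\qquad
y^t_{ij}\,b^t_j\,x^{t+1}_{ij}\ \text{ for the link demand of }(t,i),
\]
for some $j$. The $k-1$ row demands of $(t,i)$ thus use all values of $j$ but one, which we call $\pi_t(i)$. The link demand of $(t,i)$ must have $j=\pi_t(i)$ and also $j=\pi_{t+1}(i)$. So all the maps $\pi_t$ equal one map $\pi$. This map is injective, because the link paths of a layer use distinct vertices $b^t_j$. The test demand of layer $t$ uses a vertex $z^t_{ij}\in Z^t$ that the row demands left free. Then $j=\pi(i)$, so $\pi$ passes $(I_t,J_t)$.
\end{proof}

The directed version of the bound follows by replacing each edge with two opposite arcs. Note also that the proof works when the rectangles $I_t\times J_t$ are replaced by arbitrary sets of cells.

\section{Chromatic Number}

\problem{\chnum}{A graph $G$, a vertex cover of $G$ of size $w$, and an integer $k$.}{$w$}{Does $G$ have a proper coloring with $k$ colors?}

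\begin{theorem}\label{th:col}
There is a linear reduction to \chnum\ with $w=2k$.
\end{theorem}

\begin{proof}
Take two disjoint cliques $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$. For each test $(I,J)$, add a vertex adjacent to every $b_i$ with $i\notin I$ and every $a_j$ with $j\notin J$. The two cliques form a vertex cover.

Up to renaming colors, the proper $k$-colorings of the cliques are those that give $a_j$ the color $j$ and $b_i$ the color $\pi(i)$, for a permutation $\pi$. The colors left for the vertex of $(I,J)$ are exactly those in $\pi(I)\cap J$. The added vertices are pairwise nonadjacent, so the coloring extends to $G$ if and only if $\pi$ passes every test.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. It also avoids a small gap in the arXiv version of \cite[Theorem~6.1]{LMS}. There, the vertex meant to forbid the pair of cells $(i,x),(j,y)$ also forbids the pair $(i,y),(j,x)$, which may belong to a solution.

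\section{Conclusion}

All four lower bounds of \cite{LMS} follow from the hardness of finding a permutation that meets given rectangles, and that hardness follows from sorting. Some intermediate results of \cite{LMS} are recovered along the way. Lemma~\ref{lem:cperm} gives the bound for \cperm. The strings in Theorem~\ref{th:cs}, read as sets of pairs (position, nonzero letter), give the bound for \textsc{$k\times k$ Hitting Set} with at most one cell per row in each set. We close with one question.
\begin{itemize}
\item Does $\mathrm{FPT}\ne\mathrm{W}[1]$ exclude an effective $o(k\log k)$ exponent for blocked \rect? By our reductions, this would put all four bounds on that assumption, including those for \clstr\ and for \chnum\ by vertex cover, where the bounds in \cite{Molter} lose a logarithmic factor.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM}
D.~Byun and A.~Matsubayashi, \emph{A faster algorithm for fewer vertex-disjoint paths parameterized by treewidth}, arXiv:2609.29294, 2026.

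\bibitem{CutCount}
M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk, \emph{Solving connectivity problems parameterized by treewidth in single exponential time}, FOCS 2011, pp.~150--159; arXiv:1103.0534.

\bibitem{CPS}
M.~Cygan, J.~Pachocki, and A.~Soca{\l}a, \emph{The hardness of Subgraph Isomorphism}, arXiv:1504.02876, 2015.

\bibitem{Fellows}
M.~R. Fellows, F.~V. Fomin, D.~Lokshtanov, E.~Losievskaja, F.~A. Rosamond, and S.~Saurabh, \emph{Distortion is fixed parameter tractable}, ACM Trans. Comput. Theory, 5 (2013), pp.~16:1--16:20.

\bibitem{GNR}
J.~Gramm, R.~Niedermeier, and P.~Rossmanith, \emph{Fixed-parameter algorithms for closest string and related problems}, Algorithmica, 37 (2003), pp.~25--42.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci., 63 (2001), pp.~512--530.

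\bibitem{JS}
K.~Jansen and P.~Scheffler, \emph{Generalized coloring for tree-like graphs}, Discrete Appl. Math., 75 (1997), pp.~135--155.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh, \emph{Slightly superexponential parameterized problems}, SIAM J. Comput., 47 (2018), pp.~675--702; arXiv:1902.08723.

\bibitem{MaSun}
B.~Ma and X.~Sun, \emph{More efficient algorithms for closest string and substring problems}, SIAM J. Comput., 39 (2009), pp.~1432--1443.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch, \emph{ETH is dead, long live SH}, arXiv:2611.02650, 2026.

\bibitem{Molter}
H.~Molter, \emph{Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$}, arXiv:2611.26080, 2026.

\bibitem{Scheffler}
P.~Scheffler, \emph{A practical linear time algorithm for disjoint paths in graphs with bounded tree-width}, Tech. Rep. 396/1994, Berlin, 1994.

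\bibitem{Szeider}
S.~Szeider, \emph{After ETH: the $k\times k$ Clique Hypothesis}, 2026. Cited as reported in \cite{MIT,Molter}.

\end{thebibliography}
\end{document}
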